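# The super-Apollonian group is an $S$-arithmetic congruence group in every dimension $n\ge4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham, Lagarias, Mallows, Wilks and Yan asked whether the $n$-dimensional super-Apollonian group is always a Coxeter group, and proposed a presentation for $n\ge4$. We show that for every $n\ge4$ it is not a Coxeter group. It has finite index in the orthogonal group of the Descartes form over $\mathbb Z[2/(n-1)]$, and membership in it is decided by the determinant, the spinor norm and a congruence modulo 24. We also strengthen their theorem on rational Descartes configurations: configurations with all coordinates integral exist in every dimension in which rational ones do.

## 1. Introduction

Let $n\ge2$ and let $J$ be the all-ones matrix of size $n+2$. Put
$$Q_D=I-\tfrac1nJ,\qquad Q_W=\begin{pmatrix}0&-4\\-4&0\end{pmatrix}\oplus2I_n,\qquad \lambda=\tfrac2{n-1},\qquad R=\mathbb Z[\lambda].$$
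Let $S$ be the set of primes invertible in $R$. It is nonempty exactly when $n\ge4$.

A *Descartes configuration* consists of $n+2$ mutually tangent spheres in $\mathbb R^n$ with distinct tangency points. By Lagarias, Mallows and Wilks [LMW], augmented curvature-center coordinates identify ordered, oriented Descartes configurations with the real matrices $W$ satisfying
$$W^TQ_DW=Q_W.\tag{1}$$

The *super-Apollonian group* $\mathcal A_n^S$ acts on these matrices on the left. It is generated by the $2n+4$ involutions
$$\mathbf S_j=I+\lambda e_j\mathbf 1^T-n\lambda e_je_j^T,\qquad \mathbf S_j^\perp=I+2\,\mathbf 1e_j^T-4e_je_j^T.$$
The first replaces the $j$-th sphere by the other sphere tangent to the remaining ones. The second inverts the configuration in its $j$-th sphere. All of them lie in
$$O(Q_D,R)=\{U\in GL_{n+2}(R):U^TQ_DU=Q_D\}.$$

### Previous results

Graham, Lagarias, Mallows, Wilks and Yan proved the following.

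* The group $\mathcal A_2^S$ is a Coxeter group of finite index in $O(Q_D,\mathbb Z)$. It has finitely many orbits on the integer solutions of (1) [G1, G2].
* The Apollonian subgroup $\langle\mathbf S_1,\dots,\mathbf S_{n+2}\rangle$ is a Coxeter group for all $n$. For $n\ge4$ it is not discrete in $GL_{n+2}(\mathbb R)$ [G3, Theorems 4.1, 5.1, 5.2].
* Equation (1) has a rational solution if and only if $n$ is twice a square or an odd square [G3, Theorem 6.3]. No bound on the denominators was obtained.

They asked whether $\mathcal A_n^S$ is always a Coxeter group. For $n\ge4$ they suggested the defining relations $\mathbf S_j^2=(\mathbf S_j^\perp)^2=(\mathbf S_j\mathbf S_k^\perp)^2=I$, where $j\ne k$. They also asked whether (1) has an integer solution for any $n\ge3$ [G3, §§4.3, 8].

Later work on higher-dimensional packings and their supergroups, such as [Ba, KN], concerns discrete groups of hyperbolic isometries, so it does not apply to $\mathcal A_n^S$ for $n\ge4$. Arithmeticity of groups like these is the kind of conclusion predicted by the conjectural Greenberg–Shalom hypothesis [BFMvL]. I know of no previous answer to either question.

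### New results

**Theorem 1.** *Let $n\ge4$. Then $\mathcal A_n^S$ contains every $U\in O(Q_D,R)$ of determinant 1 and trivial spinor norm such that*
$$Q_D(U-I)\in24\,M_{n+2}(R).$$
*In particular, $\mathcal A_n^S$ has finite index in $O(Q_D,R)$. If $6\mid n$, then 24 cannot be replaced by a proper divisor.*

This determines the group exactly. Corollary 9 gives the membership criterion.

**Theorem 2.** *The group $\mathcal A_n^S$ is isomorphic to a Coxeter group if and only if $n\le3$. For $n\ge4$ it is finitely presented, and every homomorphism from a finite-index subgroup of it to any Coxeter group has finite image.*

**Theorem 3.** *Equation (1) has an integer solution if and only if $n$ is twice a square or an odd square. In these dimensions, its solutions over $R$ form finitely many $\mathcal A_n^S$-orbits.*

The case $n=3$ of Theorem 2 is a routine application of Poincaré's polyhedron theorem, included for completeness. For $n\ge4$ we do not give an explicit finite presentation.

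The key observation is that, after a diagram symmetry is adjoined, the group contains a group generated by two parabolic matrices with parameter $2+2/(n-1)$. Such groups have been studied since Lyndon and Ullman; see [KK, NB, Sm]. We show that this one contains dilations, starting for odd $n$ from an identity of Smilga [Sm]. Commutators of a dilation with the other generators then give translations in all directions.

### Results used

Let $V$ be a rational quadratic space of signature $(n+1,1)$ with $n\ge4$. The group $\mathbf G=\mathrm{Spin}(V)$ is simply connected, absolutely almost simple and of $\mathbb Q$-rank one. Since $S\neq\emptyset$, the sum of its ranks over $\mathbb R$ and the fields $\mathbb Q_p$, $p\in S$, is at least two. The following theorems therefore apply.

**(V)** (Venkataramana [V].) Let $U^\pm$ be the unipotent radicals of opposite minimal parabolic $\mathbb Q$-subgroups of $\mathbf G$. For every nonzero ideal $\mathfrak a\subset R$, the congruence subgroups $U^+(\mathfrak a)$ and $U^-(\mathfrak a)$ generate a finite-index subgroup of $\mathbf G(R)$.

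**(C)** (Congruence subgroup property.) Every finite-index subgroup of $\mathbf G(R)$ contains a principal congruence subgroup. Indeed, the congruence kernel is central [Kn, Ra]. It is then trivial because $\mathbf G$ is isotropic at a prime of $S$ [PR, Theorems 2 and 3].

**(M)** Groups commensurable with $\mathbf G(R)$ are finitely presented [BS]. Each of their normal subgroups is finite or of finite index [Ma, VIII.2.6].

## 2. Setup

Let $V=\mathbb Q^{n+2}$, with standard basis $c_1,\dots,c_{n+2}$ and Gram matrix $G=2I-J=2Q_D^{-1}$. Thus $\langle c_i,c_i\rangle=1$ and $\langle c_i,c_j\rangle=-1$ for $i\ne j$. The signature is $(n+1,1)$. Put
$$\sigma=\sum_i c_i,\qquad d_j=nc_j-\sigma.$$
Then
$$\langle\sigma,c_i\rangle=-n,\qquad\langle d_j,c_i\rangle=2n\delta_{ij},\qquad\langle d_i,d_j\rangle=2n(n\delta_{ij}-1).$$

Write $r_v$ for the reflection in $v$. Normalize the spinor norm by $\theta(r_v)=\langle v,v\rangle$ modulo squares. Set $S_j=r_{d_j}$ and $T_j=r_{c_j}$. For $w=\sum w_ic_i$,
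$$S_jw=w-\lambda w_jd_j,\qquad T_jw=w-2\langle w,c_j\rangle c_j.$$
These are the transposes of $\mathbf S_j$ and $\mathbf S_j^\perp$. We record that
$$T_j\sigma=\sigma+2nc_j,\qquad S_j\sigma=-\sigma+n\lambda(\sigma-c_j).\tag{2}$$

Let $L=R^{n+2}$, with dual lattice $L^*=G^{-1}L$. The map $U\mapsto(U^T)^{-1}=Q_DUQ_D^{-1}$ identifies $O(Q_D,R)$ with $O(L)$, and identifies $\mathcal A_n^S$ with
$$\Gamma=\langle S_j,T_j:1\le j\le n+2\rangle.$$
It is conjugation by a similitude, so it preserves the spinor norm of elements of determinant 1. Define
$$\Omega(N)=\{g\in O(L):\det g=1,\ \theta(g)=1,\ (g-1)L^*\subset NL\}.$$
Since $G^{-1}=Q_D/2$, the first assertion of Theorem 1 is that $\Omega(12)\subset\Gamma$.

For isotropic $f$ and $v\perp f$, the *Eichler transformation* is
$$E(f,v)w=w+\langle w,f\rangle v-\langle w,v\rangle f-\tfrac12\langle v,v\rangle\langle w,f\rangle f.$$
It is an isometry of determinant 1 and trivial spinor norm. It depends only on $v$ modulo $f$, and
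$$E(f,v)E(f,v')=E(f,v+v'),\qquad E(tf,v)=E(f,tv),\qquad gE(f,v)g^{-1}=E(gf,gv).$$
For anisotropic $v\perp f$, expanding both sides gives
$$r_v\,r_{v+tf}=E\Big(f,\frac{2t}{\langle v,v\rangle}v\Big).\tag{3}$$
In particular $T_iT_j=E(c_i+c_j,2c_j)$ for $i\ne j$.

**Lemma 4.** *Let $f,f'$ be isotropic with $\langle f,f'\rangle=-2q\ne0$, and let $c$ be a vector of norm 1 orthogonal to both. There is a homomorphism $\phi:SL_2\to SO(V)$ with*
$$\phi\begin{pmatrix}1&t\\0&1\end{pmatrix}=E(f,tc),\qquad\phi\begin{pmatrix}1&0\\qt&1\end{pmatrix}=E(f',tc).$$
*The element $\phi(\mathrm{diag}(a,a^{-1}))$ multiplies $f$ by $a^2$, multiplies $f'$ by $a^{-2}$, and fixes $\{f,f'\}^\perp$ pointwise. The lift of $\phi$ to $\mathrm{Spin}(V)$ sends $-I$ to $-1$.*

*Proof.* Identify the span of $f,c,f'$ with the symmetric square of the standard representation by
$$f=e_1^2,\qquad c=-e_1e_2,\qquad f'=qe_2^2.$$
Let $SL_2$ act trivially on the orthogonal complement. The formulas follow by evaluating on $f,c,f'$. This identifies $SL_2$ with the spin group of the span, and the inclusion of Clifford algebras preserves $-1$. ∎

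## 3. A dilation in $\Gamma$

Put
$$f=c_1+c_2,\qquad f'=S_1f=f-\lambda d_1,\qquad q=n\lambda=\frac{2n}{n-1}.$$
Both vectors are isotropic and orthogonal to $c_2$, and $\langle f,f'\rangle=-2q$. Their orthogonal complement is
$$M=\mathbb Qc_2\perp A,\qquad A=\Big\{\sum_{j\ge3}a_jc_j:\sum_{j\ge3} a_j=0\Big\}.\tag{4}$$

**Proposition 5.** *Let $n\ge4$. There are an integer $\mu>1$ with $\mathbb Z[1/\mu]=R$ and an element $h\in\Gamma$ such that*
$$hf=\mu f,\qquad hf'=\mu^{-1}f',\qquad h|_M=1.$$

*Proof.* Let $\tau$ interchange $c_1$ and $c_2$ and fix the other $c_j$. Conjugation by $\tau$ permutes the generators of $\Gamma$. So $\Gamma$ has index at most 2 in $\widehat\Gamma=\langle\Gamma,\tau\rangle$. Evaluating on the basis gives $\tau T_2=E(f,c_2)$.

Apply Lemma 4 with $c=c_2$. Let $\Delta=\phi^{-1}(\widehat\Gamma)\subset SL_2(\mathbb Q)$, and write
$$x(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad y(t)=\begin{pmatrix}1&0\\qt&1\end{pmatrix}.$$
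The reflection $S_1$ interchanges $f$ and $f'$ and fixes $c_2$, so it conjugates $\phi(x(t))$ to $\phi(y(t))$. Hence
$$\Theta=\{t:x(t)\in\Delta\}=\{t:y(t)\in\Delta\}$$
is an additive group containing $\mathbb Z$. We claim that $R\subset\Theta$.

*Case 1: $n=2k+1$.* Here $R=\mathbb Z[1/k]$ and $q=2+1/k$. Multiplication gives
$$x(k)y(-1)x(1)=\begin{pmatrix}-2k&-k\\-q&1-q\end{pmatrix},$$
and then
$$x(k)\,y(-1)\,x(1)\,y(-1)\,x(k)=y(1/k).$$
This identity underlies Smilga's relation for the parameter $2+1/k$. Conjugating it by $\mathrm{diag}(k^j,1)$ yields
$$x(k^{j+1})\,y(-k^{-j})\,x(k^j)\,y(-k^{-j})\,x(k^{j+1})=y(k^{-j-1}).$$
By induction, $k^{-j}\in\Theta$ for all $j\ge0$.

*Case 2: $n$ is even.* Put $m=n-1$, so that $R=\mathbb Z[1/m]$, and put $b=\lfloor n/4\rfloor$. Acting on column vectors,
$$\binom01\xrightarrow{x(1)}\binom11\xrightarrow{y(-1)}\binom1{1-q}\xrightarrow{x(1)}-\frac1m\binom2{n+1}\xrightarrow{y(-b)}-\frac1{m^2}\binom{2m}{n^2-1-4nb}.$$
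We now omit the scalar $-m^{-2}$. If $n=4b$, continue with
$$\binom{2m}{-1}\xrightarrow{x(2m)}\binom0{-1}.$$
If $n=4b+2$, continue with
$$\binom{2m}{2n-1}\xrightarrow{x(-1)}\binom{-1}{2n-1}\xrightarrow{y(m)}\binom{-1}{-1}\xrightarrow{x(-1)}\binom0{-1}.$$
In both cases $\Delta$ contains a lower triangular matrix with diagonal $(m^2,m^{-2})$. It conjugates $y(t)$ to $y(m^{-4}t)$. This proves the claim.

The ring $R/qR$ is finite. So some power $a>1$ of $\prod_{p\in S}p$ satisfies $a\equiv1\pmod{qR}$. By the claim, $\Delta$ contains
$$y\Big(\frac{a-a^2}q\Big)\,x\Big(-\frac1a\Big)\,y\Big(\frac{a-1}q\Big)\,x(1)=\mathrm{diag}(a^{-1},a).$$
Squares of elements of $\widehat\Gamma$ lie in $\Gamma$. We may therefore take $h=\phi(\mathrm{diag}(a^2,a^{-2}))$ and $\mu=a^4$. ∎

Since $T_1T_2=E(f,2c_2)$, we obtain the relation
$$h\,(T_1T_2)\,h^{-1}=(T_1T_2)^\mu,\tag{5}$$
in which $T_1T_2$ has infinite order.

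## 4. Arithmeticity and the proof of Theorem 2

Let $\pi:\mathbf G=\mathrm{Spin}(V)\to SO(V)$ be the double cover. Over any field containing $\mathbb Q$, its image on points is the kernel of $\theta$. Put
$$\widetilde\Gamma=\{g\in\mathbf G(\mathbb Q):\pi(g)\in\Gamma\}.$$

**Proposition 6.** *For $n\ge4$, the group $\widetilde\Gamma$ contains a principal congruence subgroup of $\mathbf G(R)$, and $\Gamma$ has finite index in $O(L)$.*

*Proof.* Consider the additive group
$$\Lambda=\{v\in M:E(f,v)\in\Gamma\}.$$
Conjugation by $h^{-1}$ shows that $\mu^{-1}\Lambda\subset\Lambda$, so $\Lambda$ is an $R$-module. It contains $2c_2$.

For $j\ge3$ put
$$v_j=d_j+f=nc_j-\sum_{i\ge3}c_i.$$
These vectors span $A$. Since $h$ fixes $v_j$, we have $hd_j=d_j+(1-\mu)f$. By (3),
$$S_j\,hS_jh^{-1}=E\Big(f,\frac{1-\mu}{n(n-1)}v_j\Big).$$
By (4), $\Lambda$ spans $M$ over $\mathbb Q$.

Conjugating by $S_1$ shows that $\Gamma$ contains $E(f',S_1\Lambda)$ as well as $E(f,\Lambda)$. The groups $E(f,M)$ and $E(f',M)$ are the unipotent radicals of opposite minimal parabolic $\mathbb Q$-subgroups of $SO(V)$. The map $\pi$ carries the corresponding radicals $U^\pm\subset\mathbf G$ isomorphically onto them. Since $\Lambda$ and $S_1\Lambda$ are $R$-modules of full rank, $\widetilde\Gamma$ contains $U^\pm(\mathfrak a)$ for some ideal $\mathfrak a\ne0$.

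The first assertion now follows from (V) and (C). The second follows because an isogeny maps $S$-arithmetic subgroups onto $S$-arithmetic subgroups. ∎

**Proof of Theorem 2.** Let $n\ge4$. Finite presentability follows from Proposition 6 and (M).

Let $\psi$ be a homomorphism from a finite-index subgroup $\Gamma'\subset\Gamma$ to a Coxeter group. As $\Gamma'$ is finitely generated, we may assume that the Coxeter group has finite rank. By Moussong's theorem it acts properly and cocompactly on a CAT(0) space [Da, Chapter 12]. In such an action, translation length is conjugation invariant, satisfies $|g^k|=k|g|$ for $k\ge1$, and is positive on elements of infinite order [BH, II.6].

Choose positive powers $u=(T_1T_2)^b$ and $h^a$ lying in $\Gamma'$. By (5), $\psi(u)$ is conjugate to $\psi(u)^{\mu^a}$. So $\psi(u)$ has translation length zero and hence finite order. Thus $\ker\psi$ is infinite, and by (M) it has finite index. In particular, the infinite group $\Gamma$ is not a Coxeter group.

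Now let $n\in\{2,3\}$. The cone with outward normals $c_i$ and $-d_i$ is
$$\Big\{w:0\le2w_i\le\sum_kw_k\ \text{ for all }i\Big\}.$$
Its extreme rays are spanned by the isotropic vectors $c_i+c_j$, $i\ne j$. It therefore defines an ideal polytope of finite volume in hyperbolic $(n+1)$-space. After normalizing the normals to length one, their inner products for $i\ne j$ are as follows.

| pair | $c_i,\ c_j$ | $-d_i,\ -d_j$ | $c_i,\ -d_j$ | $c_i,\ -d_i$ |
|---|---|---|---|---|
| product | $-1$ | $-\frac1{n-1}$ | $0$ | $-\sqrt{\frac{2n}{n-1}}$ |

All dihedral angles are thus $\pi/2$ or $\pi/3$. By Poincaré's theorem, $\Gamma$ is a Coxeter group on the given generators. For $n=3$ the defining relations are
$$S_i^2=T_i^2=(S_iS_j)^3=(S_iT_j)^2=1\qquad(i\ne j).\qquad ∎$$

For $n=2,3$ this also shows that $\Gamma$ is a lattice in $O(n+1,1)$, so it has finite index in the discrete group $O(L)$. Hence $[O(L):\Gamma]<\infty$ for every $n\ge2$.

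## 5. The local groups

In this section $n\ge4$. For $i\ne j$ put
$$u_{ij}(t)=E(c_i+c_j,2tc_j),$$
so that $u_{ij}(1)=T_iT_j$. Let $\tilde u_{ij}$ be the lift of this one-parameter group to $\mathbf G$.

Fix a prime $\ell\notin S$ and let $L_\ell=\mathbb Z_\ell^{n+2}$. Let $D_\ell$ be the closed subgroup of $\mathbf G(\mathbb Q_\ell)$ generated by all the $\tilde u_{ij}(\mathbb Z_\ell)$, and let $Y_\ell=\pi(D_\ell)\subset O(L_\ell)$. Both groups are compact.

Let $P(N)$ be the kernel of the action of $O(L_\ell)$ on $L_\ell^*/NL_\ell$. It consists of the isometries $g=I+NXG$ with $X\in M_{n+2}(\mathbb Z_\ell)$. For such $g$, the equation $gG^{-1}g^T=G^{-1}$ reads
$$X+X^T=-N\,XGX^T.\tag{6}$$

**Lemma 7.** *We have $P(\ell)\subset Y_\ell$ if $\ell$ is odd, and $P(4)\subset Y_2$ if $\ell=2$.*

*Proof.* Let $N=\ell^r$ with $r\ge1$, and with $r\ge2$ if $\ell=2$. The map
$$I+NXG\mapsto X\bmod\ell$$
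is a homomorphism from $P(N)$ to an additive group of matrices, with kernel $P(\ell N)$. By (6) its values are alternating matrices. When $\ell=2$, the diagonal vanishes because $4\mid N$.

With $z=c_i+c_j$, the element $u_{ij}(N/2)\in Y_\ell\cap P(N)$ has
$$X=c_jz^T-zc_j^T-\tfrac N2zz^T\equiv c_jc_i^T-c_ic_j^T\pmod\ell.$$
These matrices span the alternating matrices. Hence $P(N)\subset Y_\ell\,P(\ell N)$. Iterating, and using that $Y_\ell$ is closed, proves the lemma. ∎

**Lemma 8.** *If $\ell$ is odd, then $-1\in D_\ell$. If $\ell\ge5$, then $Y_\ell$ contains every $g\in P(1)$ with $\det g=1$ and $\theta(g)=1$.*

*Proof.* Keep $f=c_1+c_2$, and put $f_j=c_1+c_j$ for $j\ge3$. Lemma 4 applies to $(f,f_j,c_1)$ with $q=1$, giving a homomorphism $\phi_j$. The group $SL_2(\mathbb Z_\ell)$ is generated by elementary matrices. For odd $\ell$, the lift of $\phi_j$ therefore maps it into $D_\ell$. In particular $-1\in D_\ell$.

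Now assume $\ell\ge5$.

*Step 1: Eichler transformations.* Let $h_j=\phi_j(\mathrm{diag}(2,1/2))\in Y_\ell$. For $j\ge4$ put $v=(c_3-c_j)/2$. Then
$$v\perp f,\qquad \langle v,v\rangle=\langle v,f_3\rangle=1.$$
So $E(f,v)$ fixes $f$ and sends $f_3$ to $f_3-2v=f_j$. It follows that $h_j=E(f,v)h_3E(f,-v)$. Since $h_3f=4f$ and $h_3v\equiv v$ modulo $f$,
$$h_jh_3^{-1}=E(f,v)E(f,-4v)=E(f,-3v).$$

The lattice $L_\ell\cap f^\perp$ is spanned by $f$, $c_1$ and the vectors $c_3-c_j$. As 6 is a unit and $Y_\ell$ is closed, $Y_\ell$ contains $E(f,L_\ell\cap f^\perp)$. By symmetry of the indices, the same holds with $e=f_3$ in place of $f$.

The plane $H=\mathbb Z_\ell f+\mathbb Z_\ell e$ is unimodular, so $L_\ell=H\perp K$ for a lattice $K$. We have shown that
$$\mathcal E:=\langle E(f,K),E(e,K)\rangle\subset Y_\ell\cap P(1).$$
For $a\in\mathbb Z_\ell^\times$, let $\delta(a)$ multiply $f$ by $a$, multiply $e$ by $a^{-1}$, and fix $K$. It lies in $P(1)$, normalizes $\mathcal E$, and has spinor norm $a$. If $a$ is a square, then $\delta(a)\in\phi_3(SL_2(\mathbb Z_\ell))\subset Y_\ell$.

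Steps 2 and 3 prove that
$$P(1)\cap SO(L_\ell)\subset\mathcal E\,\delta(\mathbb Z_\ell^\times)\,P(\ell).\tag{7}$$

*Step 2: the nondegenerate quotient.* Let $\bar L=L_\ell/\ell L_\ell$. We have $Gw=2w-(\sum w_i)\sigma$ and $G\sigma=-n\sigma$. So the radical of $\bar L$ is zero if $\ell\nmid n$, and is $\mathbb F_\ell\sigma$ if $\ell\mid n$. Let $\bar V=\bar H\perp\bar K$ be the quotient of $\bar L$ by its radical.

The group $\mathcal E$ moves every anisotropic vector $w=w_H+w_K\in\bar V$ into $\bar H$:

* If $\langle w,f\rangle\ne0$, apply $E(f,-w_K/\langle w,f\rangle)$.
* If $\langle w,e\rangle\ne0$, do the same with $e$.
* If $w\in\bar K$, first apply $E(f,w)$. This gives $w-\langle w,w\rangle f$, which is not orthogonal to $e$.

Reflections generate $O(\bar V)$, and $O(\bar H)$ normalizes the image $\bar{\mathcal E}$ of $\mathcal E$. Hence $O(\bar V)=\bar{\mathcal E}\,O(\bar H)$, and so $SO(\bar V)=\bar{\mathcal E}\,SO(\bar H)$. The group $SO(\bar H)$ is the image of $\delta(\mathbb Z_\ell^\times)$.

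An element $g=I+XG$ of determinant 1 fixes the radical pointwise, so it has determinant 1 on $\bar V$. To prove (7), we may therefore assume that $g$ acts trivially on $\bar V$.

*Step 3: the radical.* Suppose $\ell\mid n$. Then $g$ acts on $\bar L$ as
$$\eta_v:w\mapsto w+\langle w,v\rangle\sigma$$
for some $v\in\bar V$. The vectors $v$ for which $\eta_v$ is induced by an element of $\mathcal E$ form an $\mathcal E$-invariant subspace of $\bar V$.

The vector $-d_4$ lies in $K$ and is congruent to $\sigma$ modulo $\ell$. So $E(f,-d_4)$ and $E(e,-d_4)$ induce $\eta_f$ and $\eta_e$, and the subspace contains $\bar H$. Since $E(f,w)e\equiv-2w\pmod{\bar H}$ for $w\in\bar K$, the subspace is all of $\bar V$.

Thus, whether or not $\ell\mid n$, we may assume that $g$ acts trivially on $\bar L$. This means $XG\equiv0\pmod\ell$. By (6), $X$ is then alternating modulo $\ell$. Its rows lie in the radical, so its rank modulo $\ell$ is at most one. An alternating matrix has even rank, so $X\equiv0$ and $g\in P(\ell)$. This proves (7).

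*Step 4: the spinor norm.* Write $g=\epsilon\,\delta(a)\,p$ as in (7). By Step 1 and Lemma 7, both $\epsilon$ and $p$ lie in $Y_\ell$, so they have trivial spinor norm. If $\theta(g)=1$, then $a$ is a square, and so $g\in Y_\ell$. ∎

The exceptional role of the primes 2 and 3 parallels Fuchs's results for the planar Apollonian group [F].

## 6. Proof of Theorem 1

**The inclusion $\Omega(12)\subset\Gamma$.** For $\ell\notin S$, let $\mathcal K_\ell$ be the stabilizer of $L_\ell$ in $\mathbf G(\mathbb Q_\ell)$. The product $\prod_{\ell\notin S}\mathcal K_\ell$ is a compact open subgroup of the finite adelic points of $\mathbf G$ away from $S$. Let $C$ be the closure of $\widetilde\Gamma$ in this product.

By Proposition 6, $\widetilde\Gamma$ is open, and hence closed, in the induced topology on $\mathbf G(\mathbb Q)$. Therefore
$$\widetilde\Gamma=C\cap\mathbf G(\mathbb Q).$$

We have $\tilde u_{ij}(\mathbb Z)\subset\widetilde\Gamma$, and $\mathbb Z$ is dense in $\prod_{\ell\notin S}\mathbb Z_\ell$. So $C$ contains $\tilde u_{ij}(\mathbb Z_\ell)$ placed in any single factor. As $C$ is a closed subgroup,
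$$C\supset\prod_{\ell\notin S}D_\ell.$$

Let $g\in\Omega(12)$, and let $\pm\tilde g\in\mathbf G(\mathbb Q)$ be its two lifts. By Lemmas 7 and 8, $g\in Y_\ell$ for every $\ell\notin S$. For odd $\ell$ both lifts lie in $D_\ell$, because $-1\in D_\ell$. If $2\notin S$, choose the sign so that $\tilde g\in D_2$. Then $\tilde g\in C\cap\mathbf G(\mathbb Q)=\widetilde\Gamma$, so $g\in\Gamma$.

**Sharpness.** Let $6\mid n$, so that $2,3\notin S$. Every proper divisor of 24 divides 8 or 12. It therefore suffices to show that neither $\Omega(4)$ nor $\Omega(6)$ lies in $\Gamma$. Put
$$g_N=E(f,N(c_3-c_4))\in\Omega(N),\qquad w=c_5-c_1.$$
Then
$$g_Nw=w-2N(c_3-c_4)+4N^2f.$$

By (2), $\Gamma$ acts on $L/(3L+R\sigma)$. Each $S_j$ acts trivially there, and each $T_j$ permutes the classes of the vectors $\pm c_i$ and $c_i-c_k$. So every class in the orbit of $w$ has a representative with at most two nonzero coordinates modulo 3. But
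$$g_4w\equiv c_2+c_3-c_4+c_5\pmod 3.$$
Since $n+2\ge8$, every representative of this class has at least four nonzero coordinates. Hence $g_4\notin\Gamma$.

Next let
$$B=4Rc_1+4Rc_5+2R\sigma+8L.$$
We have $\lambda\in2R$ and $n\lambda\in4R$, and all the generators are congruent to $I$ modulo 2. Together with (2), this shows that $B$ is $\Gamma$-invariant. Moreover,
$$T_jw-w=-4w_jc_j\in B,\qquad S_jw-w=-\lambda w_j(nc_j-\sigma)\in B.$$
Thus $\Gamma w\subset w+B$. The second and third coordinates of any element of $B$ agree modulo 8, whereas $g_6w-w\equiv4(c_3+c_4)\pmod 8$. Hence $g_6\notin\Gamma$. ∎

Theorem 1 gives an exact description of $\Gamma$. Let
$$\rho:O(L)\to\{\pm1\}\times\mathbb Q^\times/\mathbb Q^{\times2}\times\mathrm{Aut}(L^*/12L)$$
record the determinant, the spinor norm, and the action on the finite module $L^*/12L$.

**Corollary 9.** *Let $n\ge4$. An element $g\in O(L)$ lies in $\Gamma$ if and only if $\rho(g)$ lies in the finite group generated by the $\rho(S_j)$ and $\rho(T_j)$.*

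*If $n\equiv1\pmod{12}$, this holds if and only if, for some $\varepsilon\in\{0,1\}$,*
$$g\sigma\equiv(-1)^\varepsilon\sigma\pmod{nL}\qquad\text{and}\qquad\theta(g)=\big(2n(n-1)\big)^\varepsilon.$$

*Proof.* The kernel of $\rho$ is $\Omega(12)$, which lies in $\Gamma$. This gives the first statement.

If $n\equiv1\pmod{12}$, then 12 is a unit of $R$ and $L^*=L+R\sigma/n$. By (2),
$$\rho(T_j)=(-1,1,1),\qquad \rho(S_j)=(-1,2n(n-1),-1).$$
The second statement follows. ∎

## 7. Proof of Theorem 3

**Necessity.** As in [G3], taking determinants in (1) gives $(\det W)^2=2^{n+3}n$. This is a square only if $n$ is twice a square or an odd square.

**Sufficiency.** Write $[a_1,\dots,a_r]$ for a diagonal rational form, and $r\times[a]$ for the orthogonal sum of $r$ copies of $[a]$. The form on the space $A$ in (4) is $2\sum a_j^2$. So $A$ is the orthogonal complement of the all-ones vector in $n\times[2]$. Hence
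$$V\perp[2n]\cong[1,-1,1]\perp n\times[2].$$
Note that $[2,2]\cong[1,1]$. If $n$ is twice a square, then $n$ is even and $[2n]\cong[1]$. If $n$ is an odd square, then $[2n]\cong[2]$. In both cases Witt cancellation gives
$$V\cong[-1]\perp(n+1)\times[1].$$
So $V$ contains a self-dual $\mathbb Z$-lattice $F$.

Let $L_0=\bigoplus\mathbb Zc_i$, and in this paragraph take duals over $\mathbb Z$. Put
$$F'=L_0+(F\cap L_0^*).$$
Since $L_0\subset L_0^*$, the modular law gives
$$(F')^*=L_0^*\cap(F+L_0)=(L_0^*\cap F)+L_0=F'.$$
Thus $F'$ is an indefinite unimodular lattice containing every $c_i$. It is odd because $\langle c_1,c_1\rangle=1$. By the classification of such lattices [Se, Chapter V], it has a basis in which the form is
$$-y_0^2+y_1^2+x_1^2+\dots+x_n^2.$$

If $c_i$ has coordinates $(y_0,y_1,x_1,\dots,x_n)$ in this basis, let the $i$-th row of $W$ be
$$(y_0-y_1,\ y_0+y_1,\ x_1,\dots,x_n)\in\mathbb Z^{n+2}.$$
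The matrix $2Q_W^{-1}$ represents the form $(\bar b,b,x)\mapsto|x|^2-\bar bb$. Hence
$$W(2Q_W^{-1})W^T=G=2Q_D^{-1}.$$
Inverting this identity gives (1).

**Finiteness.** Let $W$ be a solution of (1) over $R$. Its rows span a submodule of $R^{n+2}$ containing $\det(W)R^{n+2}$. Since $\det W$ is fixed up to sign, only finitely many submodules occur. If two solutions $W$ and $W'$ span the same submodule, then $W'=UW$ with $U\in GL_{n+2}(R)$, and (1) forces $U\in O(Q_D,R)$. So there are finitely many $O(Q_D,R)$-orbits. By Section 4, each of them is a finite union of $\mathcal A_n^S$-orbits. ∎

For example, when $n=8$, take the hyperplanes $x_8=\pm1$ together with the eight unit spheres centered at the words of the binary $[7,3,4]$ simplex code in $\{0,1\}^7\times\{0\}$. This Descartes configuration has an integer matrix $W$.
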